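\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{fullpage}

\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{empt}[equation]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Per}{\mathrm{Per}}

\begin{document}
\title[Embedding one-sided subshifts]{Embedding one-sided subshifts.
Input trees and a sharp form of Krieger's theorem}
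\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krieger's theorem says that entropy and periodic points decide whether a
two-sided subshift embeds properly in a full shift. We solve the corresponding
one-sided problem of embedding under a preimage bound. A one-sided subshift of
entropy less than $\frac12\log N$ embeds in the full shift on $N$ symbols if and
only if it has at most $N$ preimages at each point and not too many periodic
points. The constant $\frac12$ is optimal. If there are at most $k$ preimages,
the optimal bound is $\frac12\log\big(k(N+1-k)\big)$ for $N/2<k\le N$, and no
bound is needed for $k\le N/2$. These results follow from a combinatorial
embedding criterion, whose hypothesis can be tested in polynomial time for edge
shifts. The criterion is phrased in terms of input trees, a notion taken from
DeVille and Lerman.
\end{abstract}
\maketitle
\tableofcontents

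\section{Introduction}
\subsection{Background}
This paper is about writing a non-invertible symbolic dynamical system with a
prescribed number $N\ge2$ of symbols. For invertible systems the matter was
settled by Krieger \cite{Krieger}. A two-sided subshift of entropy less than
$\log N$ embeds in the two-sided full shift on $N$ symbols as soon as it has, for
every $j$, no more points of least period $j$ than the full shift.

For one-sided shifts the conjugacy problem of finite type was solved by Williams
\cite{Williams}, and automorphisms were analyzed by Boyle, Franks and Kitchens
\cite{BFK}. The embedding problem has remained open; see Boyle's list of problems
\cite{Boyle}, and \cite{Kitchens, LM} for the one-sided theory in general. Let
$\Sigma_N$ be the one-sided full shift and let $q_j$ count the points of least
period $j$. A one-sided subshift $X$ that embeds in $\Sigma_N$ satisfies
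\begin{equation}\label{eq:per}
q_j(X)\le q_j(\Sigma_N)\qquad\text{for all } j\ge1,
\end{equation}
and none of its points has more than $N$ preimages. The problem of \emph{embedding
under a preimage bound} asks when conditions of this kind, together with a bound
on the entropy $h(X)$, are sufficient.

An example shows what can go wrong. Take a long directed cycle of even length and
double every other edge:
\[
\xymatrix{
\cdots\ar[r]&*+[o][F]{0}\ar@/^/[r]\ar@/_/[r]&*+[o][F]{1}\ar[r]&
*+[o][F]{2}\ar@/^/[r]\ar@/_/[r]&*+[o][F]{3}\ar[r]&\cdots}
\]
Let $X$ be the space of its infinite forward paths. Every point has at most two
preimages, the entropy is $\frac12\log2$, and \eqref{eq:per} holds with $N=2$. Yet
$X$ does not embed in $\Sigma_2$. Indeed, suppose $\varphi$ is an embedding. Two
paths that start at adjacent vertices have three preimages between them, and only
two symbols are available. So some preimage of the first path and some preimage of
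the second have images with the same initial symbol. These preimages again start
at adjacent vertices. Repeating the argument and passing to a limit, we find two
different points with the same image.

The obstruction thus lies in the way \emph{two} trees of preimages compete for
symbols. To describe it we borrow a notion of DeVille and Lerman \cite{DL}.
They attach to each vertex of a directed graph its \emph{input tree}, the set of
incoming edges, and show that a map of graphs which is an isomorphism on input
trees induces a map of dynamical systems. Such \'etale maps are the fibrations of
Boldi and Vigna \cite{BV}. With the arrows reversed, they are the right-resolving
maps of symbolic dynamics \cite{AMT, MacDonald}. We regard $X$ itself as a graph,
with an edge from each point to its shift, and call a map of dynamical systems an
\emph{immersion} if it is injective on input trees. This condition is checked
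one input tree at a time. We may therefore pass from one immersion to another
along an orbit, and use the passages to send a message. Two immersions with
disjoint images turn out to be enough to build an embedding.

The obstruction to having two such immersions is what we call a \emph{crowd}
(Definition~\ref{def:crowd}). This is a set of pairs of points that perpetuates
itself, as the pairs at adjacent vertices do above.

\begin{theoremA}
Let $X$ be a one-sided subshift in which every point has at most $N$ preimages.
The following are equivalent.
\begin{enumerate}
\item $X$ has no $N$-crowd.
\item There are two immersions $X\to\Sigma_N$ with disjoint images.
\end{enumerate}
If they hold, then $X$ embeds in $\Sigma_N$ if and only if \eqref{eq:per} holds.
\end{theoremA}

A crowd forces entropy, and the amount can be computed exactly.

\begin{theoremB}
Let $X$ be a one-sided subshift in which every point has at most $k$ preimages,
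where $k\le N$. Suppose that
\[
2k\le N\qquad\text{or}\qquad h(X)<\tfrac12\log\big(k(N+1-k)\big).
\]
Then $X$ embeds in $\Sigma_N$ if and only if \eqref{eq:per} holds. Whenever
$N/2<k\le N$, this conclusion fails for an irreducible shift of finite type whose
entropy equals the bound.
\end{theoremB}

With $k=N$ we see that Krieger's theorem, amended by the necessary bound on
preimages, holds for one-sided shifts below half of the full entropy and fails at
half. One might also hope that a subshift with at most $k$ preimages which
satisfies Krieger's conditions for $\Sigma_k$ embeds in $\Sigma_k$, or at least in
$\Sigma_{k+1}$. The right number of symbols is $2k-1$, even for mixing shifts of
finite type (Corollary~\ref{cor:symbols}).

We know of no earlier theorem that determines these thresholds. The use of
markers, with a separate treatment of short periodic orbits, is Krieger's
\cite{Krieger}; see also \cite[Chapter 10]{LM}. His counting of blocks is not
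available here, since the symbol we write at a position may not depend on anything
to its left. Crowds and immersions take its place. Our results do not decide every
individual case: some subshifts with crowds do embed (Example~\ref{ex:full}), and
we do not treat targets other than full shifts.

\subsection{Structure of paper}
Section~\ref{sec:crowds} introduces immersions and crowds, and shows that without
crowds two copies of the input trees can be told apart at a finite depth.
Section~\ref{sec:imm} turns this into a pair of immersions.
Section~\ref{sec:emb} builds the embedding and completes the proof of Theorem~A.
Section~\ref{sec:ent} proves Theorem~B. The Appendix states the few elementary
facts that we use.

\section{Immersions and crowds}\label{sec:crowds}
\subsection{Input trees of a subshift}

\begin{notation}
We fix $N\ge2$, and write $[N]=\{1,\dots,N\}$ and $\N=\{0,1,\dots\}$. Intervals
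are intervals of integers. A \emph{subshift} is a nonempty closed set
$X\subset A^\N$, with $A$ finite, such that $\sigma X\subset X$, where
$(\sigma x)_i=x_{i+1}$. We do not assume that $\sigma X=X$. The set of words of
length $j$ that occur in $X$ is $\cL_j(X)$, and $\cL(X)$ is the union of these
sets. We drop $X$ when it is understood. The entropy is
$h(X)=\lim\frac1j\log|\cL_j|$. We put $\Sigma_N=[N]^\N$ and call the elements of
$[N]$ \emph{colors}.
\end{notation}

\begin{definition}[Input tree, immersion]
The \emph{input tree} of $x\in X$ consists of the root $x$ and the set of leaves
\[
I(x)=\{x'\in X\mid \sigma x'=x\}.
\]
A \emph{code} $X\to\Sigma_N$ is a continuous map that commutes with $\sigma$. It
is an \emph{immersion} if it is injective on each $I(x)$, and an \emph{embedding}
if it is injective.
\end{definition}

Until the end of Section~\ref{sec:emb} we assume that $|I(x)|\le N$ for all $x$.

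\begin{empt}\label{empt:local}
Every code has the form $\varphi(x)_i=\Phi(\sigma^ix)$ with $\Phi\colon X\to[N]$
locally constant. We call $\varphi(x)_i$ the color of the position $i$ of $x$. The
code is an immersion exactly when $\Phi$ is injective on each $I(x)$. In that case
compactness gives an $m\ge1$ such that $\Phi(x)=c(x_{[0,m]})$, where
$c\colon\cL_{m+1}\to[N]$ satisfies
\begin{equation}\label{eq:inj}
c(aw)\ne c(a'w)\qquad\text{whenever $a\neq a'$ are letters and $aw,a'w\in\cL$}.
\end{equation}
Every larger $m$ will do as well.
\end{empt}

\begin{remark}[Changing the rule]\label{rmrk:glue}
Suppose we have finitely many rules for coloring a position $i$, each of which
reads finitely many symbols of $\sigma^ix$ and is injective in $x_i$ when
$\sigma^{i+1}x$ is fixed. Suppose the rule to be applied at $i$ is selected by a
locally constant function of $\sigma^{i+1}x$. Then the result is an immersion,
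because all leaves of an input tree are colored by the same rule. All the codes in
this paper are made in this way.
\end{remark}

\subsection{Crowds}

\begin{definition}[Crowd]\label{def:crowd}
An \emph{$N$-crowd}, or simply a crowd, is a nonempty set $\cR\subset X\times X$
with the following property. For every $(x,x')\in\cR$ there are $B\subset I(x)$
and $B'\subset I(x')$ with
\[
|B|+|B'|>N\qquad\text{and}\qquad B\times B'\subset\cR .
\]
\end{definition}

\begin{example}\label{ex:full}
The full shift $\Sigma_k$, with $k\le N$, has an $N$-crowd if and only if $2k>N$.
In that case $\Sigma_k\times\Sigma_k$ is one. Of course $\Sigma_k$ still embeds in
$\Sigma_N$, but by the next lemma any two embedded copies of it meet.
\end{example}

\begin{lemma}\label{lem:collide}
Let $\cR$ be a crowd and let $\varphi,\varphi'\colon X\to\Sigma_N$ be immersions.
Then $\varphi(x)=\varphi'(x')$ for some $(x,x')$ in the closure of $\cR$. In
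particular, if $X$ has a closed crowd that misses the diagonal, then $X$ does not
embed in $\Sigma_N$.
\end{lemma}

\begin{proof}
Let $(x,x')\in\cR$, with sets $B,B'$ as in the definition. The first symbols of
$\varphi$ take $|B|$ values on $B$, and those of $\varphi'$ take $|B'|$ values on
$B'$. So $\varphi(z)_0=\varphi'(z')_0$ for some $(z,z')\in B\times B'\subset\cR$.
After $j$ such steps we have a pair in $\cR$ whose images agree in the first $j$
symbols. Any limit point of these pairs has the required property. For the last
claim take $\varphi'=\varphi$.
\end{proof}

\subsection{Separating two copies of the input trees}

\begin{definition}[Tree coloring]
A \emph{tree coloring} of depth $L$ with context length $m$ is a function
$c\colon\cL_{m+1}\cup\dots\cup\cL_{m+L}\to[N]$ that satisfies \eqref{eq:inj}. The
\emph{root} of a word $w\in\cL_{m+d}$ is its suffix of length $m$. For $d\le L$ its
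\emph{color word} is
\[
c(w_{[0,m+d)})\,c(w_{[1,m+d)})\cdots c(w_{[d-1,m+d)})\in[N]^d .
\]
We write $W(c)$ for the set of color words of length $L$.
\end{definition}

By \eqref{eq:inj}, a word is determined by its root and its color word.

\begin{theorem}\label{thm:trees}
If $X$ has no crowd, then there are tree colorings $c_0,c_1$, with the same depth
and context length, such that $W(c_0)\cap W(c_1)=\emptyset$.
\end{theorem}

We first deal with a single pair of roots.

\begin{empt}
For $u\in\cL$ let $E(u)$ be the set of letters $a$ with $au\in\cL$, and for
$x\in X$ let $E(x)$ be the set of letters $a$ with $ax\in X$. Since $X$ is closed,
$E(x_{[0,m)})=E(x)$ for large $m$. By compactness there is an $m_0\ge1$ with
$|E(u)|\le N$ for all words $u$ of length at least $m_0$. We consider only such
words.

We define \emph{$j$-separable} pairs of words by induction. No pair is
$0$-separable. A pair $(u,u')$ is $(j+1)$-separable if there are injections
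$\gamma\colon E(u)\to[N]$ and $\gamma'\colon E(u')\to[N]$ such that $(au,a'u')$ is
$j$-separable whenever $\gamma(a)=\gamma'(a')$. Thus a $j$-separable pair is one
for which the two trees of left extensions can be colored to depth $j$ with no
common color word of length $j$. Induction on $j$ shows that a $j$-separable pair
is $(j+1)$-separable, and that it stays $j$-separable when its two words are
extended to the right.
\end{empt}

\begin{lemma}\label{lem:pairs}
If $X$ has no crowd, then there are $m$ and $j$ such that every pair in
$\cL_m\times\cL_m$ is $j$-separable.
\end{lemma}

\begin{proof}
Let $O_{m,j}$ be the set of $(x,x')$ for which $(x_{[0,m)},x'_{[0,m)})$ is
$j$-separable. These sets are open and increase with $m$ and $j$. Let $\cR$ be the
complement of their union. By compactness it suffices to prove that $\cR$ is
empty. We show that otherwise it is a crowd.

Let $(x,x')\in\cR$. Form the bipartite graph on $E(x)\sqcup E(x')$ that joins $a$
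to $a'$ when $(ax,a'x')\notin\cR$. Choose $m$ and $j$ so large that
$E(x_{[0,m)})=E(x)$, $E(x'_{[0,m)})=E(x')$, and $(ax,a'x')\in O_{m+1,j}$ for every
edge $aa'$. Let $\nu$ be the size of a maximum matching.

Give the two ends of each edge of this matching the same color, and keep all
colors distinct otherwise. This uses $|E(x)|+|E(x')|-\nu$ colors. If that number
were at most $N$, then $(x,x')$ would lie in $O_{m,j+1}$. So it exceeds $N$. By
K\H{o}nig's theorem (q.v.\ \ref{A:konig}) the graph has an independent set with
more than $N$ vertices. Its two sides give the sets $B$ and $B'$ of
Definition~\ref{def:crowd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take $m$ and $j$ from Lemma~\ref{lem:pairs}. List the pairs in $\cL_m\times\cL_m$
as $(u_s,u_s')$, $1\le s\le r$. We define $c_0$ and $c_1$ in $r$ stages, each of
which adds $j$ to the depth.

At the start of stage $s$, consider all pairs $(w,w')$ of words of length
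$m+(s-1)j$, with roots $u_s$ and $u_s'$, such that the color word of $w$ under
$c_0$ equals that of $w'$ under $c_1$. A word is determined by its root and color
word, so no two of these pairs have the same first entry or the same second entry.
Each pair is $j$-separable, because its pair of prefixes of length $m$ is. We color
the next $j$ levels of left extensions of $w$ in $c_0$, and of $w'$ in $c_1$, so
that they have no common color word of length $j$. Everywhere else we use
arbitrary injections $E(\cdot)\to[N]$.

After this stage, no word of length $m+sj$ with root $u_s$ has the same color word
under $c_0$ as a word with root $u_s'$ has under $c_1$. This remains true at
greater depths, since color words grow on the left. So $W(c_0)$ and $W(c_1)$ are
disjoint at depth $L=rj$.
\end{proof}

\subsection{Crowds in edge shifts}

\begin{empt}\label{empt:edge}
Let $G$ be a finite directed graph in which every vertex has an outgoing edge. Its
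\emph{edge shift} $X_G$ is the space of infinite forward paths. The leaves of the
input tree of a path correspond to the edges into its initial vertex. They are
thus the leaves of the input tree of that vertex in the sense of \cite{DL}.
\end{empt}

\begin{proposition}
For a graph $G$ with all in-degrees $d(v)\le N$, one can decide in polynomial time
whether $X_G$ has an $N$-crowd.
\end{proposition}

\begin{proof}
Call a set $\cR$ of pairs of vertices \emph{closed under inputs} if for each
$(v,v')\in\cR$ there are sets $B,B'$ of edges into $v,v'$, with $|B|+|B'|>N$, such
that every pair in $B\times B'$ has its pair of sources in $\cR$. The initial
vertices of the pairs in a crowd form such a set. Conversely, if such a set is
nonempty, the pairs of paths that start in it form a crowd.

To find the largest such set, begin with all pairs and delete pairs that violate
the condition until none is left to delete. To test $(v,v')$, join an edge into
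$v$ to an edge into $v'$ when their pair of sources has been deleted. By
\ref{A:konig}, the condition is violated exactly when this bipartite graph has a
matching of size at least $d(v)+d(v')-N$.
\end{proof}

\section{From tree colorings to immersions}\label{sec:imm}

A tree coloring colors a block of $L$ positions once we know where the block ends.
To obtain a code we must choose the ends in a shift invariant way, looking only to
the right.

\subsection{Markers}\label{sec:markers}
Fix an integer $n\ge2$. Let $\Per$ be the finite set of points of $X$ of least
period less than $n$. The following is Krieger's marker lemma in the form that we
need.

\begin{lemma}\label{lem:marker}
There is a clopen set $F\subset X$ with the following properties. Call $t\in\N$ a
\emph{marker} of $x$ if $\sigma^tx\in F$.
\begin{enumerate}
\item Distinct markers of $x$ are at distance at least $n$.
\item If $x$ has finitely many markers, then $\sigma^tx\in\Per$ for large $t$.
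\end{enumerate}
\end{lemma}

\begin{proof}
List the words in $A^{2n}$ that have no period less than $n$ as $u_1,\dots,u_r$.
Given $z\in A^\Z$, select positions in $r$ rounds. In round $s$ select every $i$
with $z_{[i,i+2n)}=u_s$ that is at distance at least $n$ from all positions
selected in earlier rounds. Two occurrences of $u_s$ are at distance at least $n$,
so the same is true of any two selected positions. Every occurrence of a listed
word is within distance $n$ of a selected position. By induction on $s$, whether
$i$ is selected in round $s$ depends only on $z_{[i-sn,\,i+(s+2)n)}$.

Let $F$ be the set of $x\in X$ for which the position $rn$ is selected in a
two-sided extension $z$ of $x$. This depends only on $x_{[0,(2r+2)n)}$, and $t$ is a
marker of $x$ exactly when $t+rn$ is selected in $z$. This gives (1). If $x$ has
finitely many markers, then all windows of length $2n$ far enough to the right have
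a period less than $n$. By \ref{A:FW} consecutive windows have the same least
period, which gives (2).
\end{proof}

\begin{definition}[Quiet positions]
Let $P$ be the clopen set of all $x\in X$ that have no marker in $[0,4n)$ and
agree on $[0,3n)$ with a point $p(x)\in\Per$. The point $p(x)$ is unique by
\ref{A:FW}. A position $i$ of $x$ is \emph{quiet} if $\sigma^{i+1}x\in P$.
\end{definition}

\begin{lemma}\label{lem:quiet}\mbox{}
\begin{enumerate}
\item $\Per\subset P$.
\item The least $t\geq 0$ with $\sigma^tx\in F\cup P$ is a bounded, locally
constant function of $x$.
\item If $x$ and $\sigma^tx$ lie in $P$, with $0<t\le n$, then $\sigma^sx\in P$ and
$p(\sigma^sx)=\sigma^sp(x)$ for $0\le s\le t$. In particular, the quiet positions
among any $n$ consecutive positions form an interval, possibly empty.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $\Per$ has no markers, by Lemma~\ref{lem:marker}(1). This gives (1). By
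(1) and Lemma~\ref{lem:marker}(2), every orbit meets the clopen set $F\cup P$, so
(2) follows from compactness. In (3) the points $\sigma^tp(x)$ and $p(\sigma^tx)$
agree on $[0,2n)$, hence are equal. Therefore $x$ agrees with $p(x)$ on
$[0,3n+t)$. It also has no marker in $[0,4n+t)$.
\end{proof}

\begin{empt}[The quiet rule]\label{empt:quiet}
Let $c\colon\cL_{m+1}\to[N]$ satisfy \eqref{eq:inj}, with $m\le n$. Let
$\theta\colon\Per\to\Sigma_N$ commute with $\sigma$. We color a quiet position $i$
as follows. Let $p$ be the point of $\Per$ with $\sigma p=p(\sigma^{i+1}x)$. Let
$\tau$ be the permutation of $[N]$ that exchanges $c(p_{[0,m]})$ and $\theta(p)_0$
and fixes everything else. The color of $i$ is $\tau\big(c(x_{[i,i+m]})\big)$.

This rule is injective in $x_i$. If $\sigma^ix\in P$ as well, then $p(\sigma^ix)=p$
by Lemma~\ref{lem:quiet}(3), and the color of $i$ is $\theta(p)_0$. Consequently:
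\begin{quote}
\emph{The colors on an interval of quiet positions, with its leftmost position
removed, form a subword of a point of $\theta(\Per)$. A point $p\in\Per$ receives
the colors $\theta(p)$.}
\end{quote}
\end{empt}

\subsection{Two immersions with disjoint images}

\begin{theorem}\label{thm:imm}
If $X$ has no crowd, then there are immersions $\psi_0,\psi_1\colon X\to\Sigma_N$
with disjoint images.
\end{theorem}

\begin{proof}
Let $c_0,c_1$ be given by Theorem~\ref{thm:trees}, with depth $L$ and context
length $m$. Let $c$ be the restriction of $c_0$ to $\cL_{m+1}$. To color an
interval $[t-L,t)$ as a \emph{block of type $b$} means to give each of its
positions $i$ the color $c_b(x_{[i,t+m)})$. The resulting word lies in $W(c_b)$.
Since $W(c_0)$ and $W(c_1)$ are disjoint, we can choose $b_1,b_2\in\{0,1\}$ such
that the constant words $1^L$ and $2^L$ satisfy
\[
1^L\notin W(c_{b_1}),\qquad 2^L\notin W(c_{b_2}).
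\]
Put $H=2L(2L+1)+L$, and apply Subsection~\ref{sec:markers} with
$n\ge\max(m,9(H+1))$.

Quiet positions are colored by the quiet rule, with $\theta\equiv111\cdots$ for
$\psi_0$ and $\theta\equiv222\cdots$ for $\psi_1$. For any other position $i$, let
$t(i)$ be the least $t>i$ with $\sigma^tx\in F\cup P$. Cut the integers less than
$t(i)$ into pieces, from right to left, by repeating the following pattern:
\begin{itemize}
\item for $\psi_0$, a block of type $0$ and a block of type $b_2$;
\item for $\psi_1$, a block of type $1$, a block of type $b_1$, and one position
colored by $c$.
\end{itemize}
Color $i$ as its piece prescribes. By Lemma~\ref{lem:quiet}(2) and
Remark~\ref{rmrk:glue}, both maps are immersions.

Suppose $\psi_0(x)=\psi_1(x')$. Call an interval \emph{free} for $x$ if none of its
positions $i$ has $\sigma^{i+1}x\in F\cup P$. On a free interval $t(i)$ is
constant. By Lemmas~\ref{lem:marker}(1) and \ref{lem:quiet}(3), the interval
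$[0,n)$ splits into at most five intervals, each of which is quiet for $x$, free
for $x$, or a single position. The same holds for $x'$. The common refinement has
at most nine parts, so one of them has length at least $H+1$. Remove its leftmost
position and call the rest $J$. For each of $x$ and $x'$, the interval $J$ is quiet
or free.

If $J$ is quiet for $x$, then $\psi_0(x)$ is constantly $1$ on $J$. If $J$ is quiet
for $x'$, then $\psi_1(x')$ is constantly $2$ on $J$. So $J$ is not quiet for both.
If it is quiet for $x$ and free for $x'$, it contains a whole block of type $b_1$
of $x'$, whose colors cannot be $1^L$. The opposite case is excluded by a block of
type $b_2$ of $x$.

So $J$ is free for both. The blocks of type $0$ of $x$ recur with period $2L$, and
the blocks of type $1$ of $x'$ recur with period $2L+1$. These periods are coprime
and $|J|\ge H$. Hence some subinterval of $J$ is a block of type $0$ of $x$ and a
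block of type $1$ of $x'$. Its colors lie in $W(c_0)\cap W(c_1)$, a contradiction.
\end{proof}

\section{From immersions to embeddings}\label{sec:emb}

\subsection{The statement}

\begin{theorem}\label{thm:emb}
Suppose there are immersions $\psi_0,\psi_1\colon X\to\Sigma_N$ with disjoint
images, and suppose that \eqref{eq:per} holds. Then $X$ embeds in $\Sigma_N$.
\end{theorem}

An immersion can be decoded from right to left, starting at any place where a
short stretch of $x$ is known. We will use $\psi_0$ most of the time. Near each
marker we alternate between $\psi_0$ and $\psi_1$ so as to spell out such a
stretch. The proof occupies the next three subsections.

\subsection{Constants and short periodic orbits}

\begin{notation}
Let $Y_b=\psi_b(X)$. These are disjoint subshifts, so there is a $D\ge1$ with
$\cL_D(Y_0)\cap\cL_D(Y_1)=\emptyset$. Choose $m$ as in \ref{empt:local} for both
immersions, and let $\Psi_0,\Psi_1\colon\cL_{m+1}\to[N]$ be their rules. Choose $g$
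with $2^g\ge D|A|^m$, and fix an injection
\begin{equation}\label{eq:bits}
A^m\times\{1,\dots,D\}\to\{0,1\}^g .
\end{equation}
For an integer $R\ge\max(2D,m)$, to be chosen in the next lemma, put
\[
\ell=(g+5)R,\qquad n=2\ell .
\]
We apply Subsection~\ref{sec:markers} anew with this $n$.
\end{notation}

\begin{lemma}\label{lem:theta}
If $R$ is large enough, there is an injection $\theta\colon\Per\to\Sigma_N$,
commuting with $\sigma$, such that no point of $\theta(\Per)$ contains both a word
of $\cL_R(Y_0)$ and a word of $\cL_R(Y_1)$.
\end{lemma}

\begin{proof}
For each $j<n$ we must send the orbits of least period $j$ to distinct suitable
orbits of least period $j$.

Let $j\le R-D$. In a point of period $j$, any subword of length $R$ contains all
the subwords of length $D$. By the choice of $D$ every such point is suitable, and
\eqref{eq:per} provides enough of them.

Let $R-D<j<n$. The subshift $Y_1$ omits a word of length $D$, so by \ref{A:count}
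we have $|\cL_s(Y_1)|\le C\lambda^s$ for all $s$, with $\lambda<N$. A word in
$\cL_{j+m}(X)$ is determined by its last $m$ letters and its $j$ colors under
$\Psi_1$. Hence $q_j(X)\le|A|^mC\lambda^j$. Among the $N^j$ points of $\Sigma_N$
fixed by $\sigma^j$, at most $jC\lambda^{R-D}N^{j-(R-D)}$ contain a word of
$\cL_{R-D}(Y_1)$, and at most $2N^{j/2}$ have a smaller period. All the others are
suitable. It is therefore enough that
\[
\big(|A|^m+n\big)\,C\,(\lambda/N)^{R-D}+2N^{-(R-D)/2}\le1 .
\]
This holds for large $R$, since $n=2(g+5)R$.
\end{proof}

\subsection{The code}

We color quiet positions by the quiet rule \ref{empt:quiet}, with $c=\Psi_0$ and
with $\theta$ from Lemma~\ref{lem:theta}. Every other position $i$ gets a
\emph{mode} $b\in\{0,1\}$ and the color $\Psi_b(x_{[i,i+m]})$. The mode is $0$
except in the signatures, which we now describe.

\begin{definition}[Signature]
Let $t$ be a marker of $x$ and put $e=t-\ell$. The \emph{signature} of $t$ is the
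interval $[e-\ell,e)$. It is the union of the intervals
\[
J_s=[\,e-sR,\ e-(s-1)R\,),\qquad 1\le s\le g+5,
\]
which are numbered from right to left. The intervals $J_1,\dots,J_5$ have the modes
$1,0,1,0,1$. The modes of $J_6,\dots,J_{g+5}$ are the $g$ bits that
\eqref{eq:bits} assigns to the \emph{message}
\[
\big(x_{[e,e+m)},\ e-\rho\big).
\]
Here $\rho$ is the largest $i<e$ such that the colors on $[i,i+D)$ do not form a
word of $Y_0$. Negative positions are simply left out.
\end{definition}

\begin{empt}\label{empt:guard}
We check that this makes sense. No position in $[t-4n,t)$ is quiet. Markers are at
least $2\ell$ apart, so signatures are disjoint, and
\begin{equation}\label{eq:guard}
\text{every position in $[e,e+\ell)$ has mode $0$.}
\end{equation}
The message is needed only if some position of $J_6$ is nonnegative. In that case
the colors on $[e-D,e)\subset J_1$ form a word of $Y_1$, so $1\le e-\rho\le D$. By
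\eqref{eq:guard},
\begin{equation}\label{eq:rho}
\text{$\rho$ is the largest $i\le e+\ell-D$ such that the colors on $[i,i+D)$ are
not a word of $Y_0$.}
\end{equation}
The message is a locally constant function of $\sigma^{e-D}x$, and it is written to
the left of $e-D$. So the rule used at any position $i$ is a locally constant
function of $\sigma^{i+1}x$. By Remark~\ref{rmrk:glue} we have defined an immersion
$\varphi\colon X\to\Sigma_N$.
\end{empt}

\subsection{The code is injective}

Let $x,x'\in X$ with $\varphi(x)=\varphi(x')$. By the choice of $D$,
\begin{equation}\label{eq:modes}
\text{there are no $D$ consecutive positions with mode $0$ for one point and mode
$1$ for the other.}
\end{equation}

\begin{lemma}\label{lem:same}
Every marker $t\ge4\ell$ of $x$ is a marker of $x'$, with the same message.
\end{lemma}

\begin{proof}
Let $e$, $\rho$ and $J_s$ belong to the marker $t$ of $x$.

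\smallskip\noindent{\bf Step 1.} \emph{Some position in $J_1\cup\dots\cup J_5$ has
mode $1$ for $x'$.} Suppose not. By \eqref{eq:modes}, each of $J_1$ and $J_5$ then
contains a position that is quiet for $x'$. Since $5R\le n$, all positions between
these two are quiet for $x'$ (Lemma~\ref{lem:quiet}(3)). By \ref{empt:quiet}, the
colors on $J_3\cup J_2$ form a subword of a point of $\theta(\Per)$. But in $x$ the
interval $J_2$ has mode $0$ and $J_3$ has mode $1$. This contradicts
Lemma~\ref{lem:theta}.

\smallskip\noindent{\bf Step 2.} \emph{The signatures are nearly aligned.} By
Step~1, the point $x'$ has a marker $t'$ whose signature meets that of $t$. Let
$e'$, $\rho'$ and $J_s'$ belong to $t'$. Then $|e-e'|<\ell$, and both signatures lie
in $\N$. If $e'\ge e+D$, then $[e'-D,e')$ has mode $1$ for $x'$ and, by
\eqref{eq:guard}, mode $0$ for $x$. This contradicts \eqref{eq:modes}. The case
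$e\ge e'+D$ is symmetric. So $|e-e'|<D$.

\smallskip\noindent{\bf Step 3.} \emph{They are exactly aligned.} For each $s$, the
intervals $J_s$ and $J_s'$ share at least $R-D\ge D$ positions. By
\eqref{eq:modes} they have the same mode. So the two messages are equal, and in
particular $e-\rho=e'-\rho'$. Now $\rho<e<e'+D\le e'+\ell-D$. Applying
\eqref{eq:rho} to $x'$ gives $\rho\le\rho'$, and by symmetry $\rho=\rho'$. Hence
$e=e'$ and $t=t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
Since $\varphi$ is an immersion, it suffices to show that $\sigma^Tx=\sigma^Tx'$
for some $T$. By Lemma~\ref{lem:same} and symmetry, $x$ and $x'$ have the same
markers and messages from $4\ell$ on.

Suppose there are finitely many markers. Then $\sigma^Tx$ and $\sigma^Tx'$ lie in
$\Per$ for large $T$. On $\Per$ the code $\varphi$ coincides with the injection
$\theta$, so these two points are equal.

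Suppose there are infinitely many. Let $t\ge6\ell$ be one of them and put
$e=t-\ell$. The common message shows that $x$ and $x'$ agree on $[e,e+m)$. We prove
$x_i=x_i'$ for $4\ell\le i<e$ by descending induction on $i$.

First, $x$ and $x'$ use the same rule at $i$. They have the same markers and
messages to the right of $i$. If $t\le i+4n$, then $i$ is quiet for neither. If
$t>i+4n$, then $i+3n<e$, so the two points agree on $[i+1,i+3n]$. Thus $i$ is quiet
for both, with the same periodic point, or for neither. When it is quiet for
neither, it has the same mode for both. Next, this common rule reads only the
positions in $[i,i+m]$ and is injective in the symbol at $i$. The two points agree
on $[i+1,i+m]$ and have the same color at $i$. So $x_i=x_i'$.

Since $t$ can be arbitrarily large, $\sigma^{4\ell}x=\sigma^{4\ell}x'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem~\ref{thm:imm} shows that (1) implies (2), and Lemma~\ref{lem:collide} gives
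the converse. An embedding preserves least periods, so \eqref{eq:per} is necessary.
It is sufficient by Theorem~\ref{thm:emb}.
\end{proof}

When more than one copy of $X$ is wanted, the absence of crowds is also necessary.

\begin{corollary}
Let $r\ge2$. A one-sided subshift $X$ has $r$ embeddings into $\Sigma_N$ with
pairwise disjoint images if and only if every point has at most $N$ preimages, $X$
has no $N$-crowd, and $r\,q_j(X)\le q_j(\Sigma_N)$ for all $j$.
\end{corollary}

\begin{proof}
The first and third conditions are clearly necessary, and the second is necessary
by Lemma~\ref{lem:collide}. Conversely, let $X'$ be the disjoint union of $r$
copies of $X$. Composing the immersions of Theorem~\ref{thm:imm} with the
projection $X'\to X$ gives two immersions of $X'$ with disjoint images. Now apply
Theorem~\ref{thm:emb} to $X'$.
\end{proof}

\section{The entropy threshold}\label{sec:ent}

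\subsection{Crowds force entropy}

\begin{proposition}\label{prop:ent}
Suppose every point of $X$ has at most $k$ preimages, where $k\le N$. If $X$ has an
$N$-crowd, then $2k>N$ and $h(X)\ge\frac12\log\big(k(N+1-k)\big)$.
\end{proposition}

\begin{proof}
Let $B,B'$ be as in Definition~\ref{def:crowd}. Then $2k\ge|B|+|B'|\ge N+1$, and
$|B|$ lies between $N+1-k$ and $k$. By concavity,
\[
|B|\,|B'|\ge|B|\,(N+1-|B|)\ge k(N+1-k).
\]
Starting from one pair $(x,x')$ of the crowd and iterating $j$ times, we obtain at
least $\big(k(N+1-k)\big)^j$ distinct pairs $(wx,w'x')$ with $w,w'\in\cL_j$. Hence
$|\cL_j|^2\ge\big(k(N+1-k)\big)^j$.
\end{proof}

\subsection{The bound is attained}

\begin{example}
Let $N/2<k\le N$. Put $k'=N+1-k$ and $\mu=\sqrt{kk'}$. Note that $1\le k'\le k$ and
$\mu\le(N+1)/2<N$. For even $r\ge4$, let $G_r$ be the graph on $\Z/r\Z$ with $k$
edges from $v-1$ to $v$ when $v$ is odd, and $k'$ such edges when $v$ is even. Let
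$G_r^+$ be $G_r$ with one more edge, from $0$ to $2$. The example in the
introduction is $G_r$ for $k=N=2$.
\end{example}

\begin{proposition}\label{prop:sharp}\mbox{}
\begin{enumerate}
\item Neither $X_{G_r}$ nor $X_{G_r^+}$ embeds in $\Sigma_N$.
\item $X_{G_r}$ is irreducible, has entropy $\log\mu$, and has at most $k$
preimages at each point.
\item $X_{G_r^+}$ is mixing, and its entropy tends to $\log\mu$ as $r\to\infty$. If
$2k\ge N+2$, it has at most $k$ preimages at each point.
\item Let $M>\mu$ be an integer. For large $r$, both subshifts have at most
$q_j(\Sigma_M)$ points of least period $j$, for every $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pairs of paths in $G_r$ whose initial vertices are $v$ and $v+1$, for some $v$,
form a closed set that misses the diagonal. This set is a crowd, with $B$ and $B'$
the full sets of preimages, because $k+k'=N+1$. So $X_{G_r}$ does not embed, by
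Lemma~\ref{lem:collide}. Neither does the larger subshift $X_{G_r^+}$. This proves
(1), and (2) is immediate.

Every cycle of $G_r^+$ passes through $0$. There are $\mu^r$ first-return paths at
$0$ of length $r$, and $\mu^{r-2}$ of length $r-1$. So $G_r^+$ is aperiodic, and its
spectral radius $\lambda\ge\mu\ge1$ satisfies
\[
\lambda^r=\mu^r+\mu^{r-2}\lambda\le2\mu^r\lambda .
\]
Hence $\lambda\to\mu$. The vertex $2$ has in-degree $k'+1$, which is at most $k$
when $2k\ge N+2$. This proves (3).

For (4), fix $\lambda_0$ with $\mu<\lambda_0<M$ and take $r$ so large that
$\lambda\le\lambda_0$. There are no points of period $j<r-1$. For $j\ge r-1$, the
trace of the $j$-th power of the adjacency matrix is at most
$r\lambda^j\le(j+1)\lambda_0^j$. For large $r$ this is at most $M^j-2M^{j/2}$, which
is at most $q_j(\Sigma_M)$ by \ref{A:count}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Under either hypothesis $X$ has no crowd, by Proposition~\ref{prop:ent}. So
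Theorem~A applies. The last assertion follows from parts (1), (2) and (4) of
Proposition~\ref{prop:sharp}, with $M=N$.
\end{proof}

\subsection{The number of symbols}

\begin{corollary}\label{cor:symbols}
Let $k\ge2$, and let $X$ be a one-sided subshift with at most $k$ preimages at each
point.
\begin{enumerate}
\item If \eqref{eq:per} holds with $N=2k$, then $X$ embeds in $\Sigma_{2k}$. The
corresponding statement for $2k-1$ is false.
\item If $h(X)<\log k$ and \eqref{eq:per} holds with $N=2k-1$, then $X$ embeds in
$\Sigma_{2k-1}$.
\item There is a mixing shift of finite type $X$ with at most $k$ preimages at each
point, with $h(X)<\log k$, and with $q_j(X)\le q_j(\Sigma_k)$ for all $j$, that does
not embed in $\Sigma_{2k-2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) are the cases $N=2k$ and $N=2k-1$ of Theorem~B. For (3) apply
Proposition~\ref{prop:sharp} to $G_r^+$ with $N=2k-2$ and $M=k$. Here
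$\mu=\sqrt{k(k-1)}<k$.
\end{proof}

\begin{remark}
Theorem~A and Lemma~\ref{lem:collide} decide whether $X$ embeds in $\Sigma_N$
except in one situation: $X$ has a crowd, and the closure of each of its crowds
meets the diagonal. A subshift of this kind has no room for two disjoint copies.
We leave open which of these subshifts admit a single embedding.
\end{remark}

\appendix
\section{Elementary facts}
\subsection{Words, matchings and counting}

\begin{empt}[Fine and Wilf \cite{FW}]\label{A:FW}
A word of length at least $p+p'$ with periods $p$ and $p'$ has period
$\gcd(p,p')$. We use two consequences. Two periodic sequences with periods less
than $n$ that agree on $2n$ consecutive positions are equal. Two words of length
$2n$ with least periods less than $n$ that overlap in $2n-1$ positions have the
same least period. In each case the common part has the greatest common divisor as
a period, and it contains a full period of both.
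\end{empt}

\begin{empt}[K\H{o}nig; see \cite{LP}]\label{A:konig}
In a finite bipartite graph, the largest size of a matching equals the smallest
size of a vertex cover. So if the graph has $v$ vertices and a maximum matching has
$\nu$ edges, then the largest independent set has $v-\nu$ vertices.
\end{empt}

\begin{empt}\label{A:count}
If a subshift $Y\subset\Sigma_N$ omits a word of length $D$, then cutting words
into pieces of length $D$ gives $|\cL_s(Y)|\le N^D\lambda^s$ with
$\lambda=(N^D-1)^{1/D}<N$. For $M\ge2$, at most $\sum_{1\le d\le j/2}M^d\le2M^{j/2}$
points of $\Sigma_M$ are fixed by $\sigma^j$ and have least period less than $j$.
Hence $q_j(\Sigma_M)\ge M^j-2M^{j/2}$.
\end{empt}

\end{document}
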